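\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{subsubsection}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hb}{\widehat{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Higher direct images via fibrations in curves]{Higher direct images of the structure sheaf via fibrations in curves}
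\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Chatzistamatiou and R\"ulling on the birational invariance of the cohomology of the structure sheaf and the canonical sheaf, for smooth varieties and tame quotients over any field. We deduce them from the fact that the higher direct images of the structure sheaf of a modification of a smooth variety are killed by a further modification. This is proved by fibering in curves and induction on the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $f:X\to Y$ be a proper birational morphism of smooth varieties. Over a field of characteristic zero, the vanishing of $R^if_*\OO_X$ for $i>0$ goes back to Hironaka \cite{Hi}, who showed that $X$ is dominated by a tower of blow-ups of $Y$ with smooth centers. Chatzistamatiou and R\"ulling \cite{CR11} removed the hypothesis on the characteristic. The purpose of this note is to give a short proof of their results.

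We fix an arbitrary field $k$. Apart from localizations, schemes are separated and of finite type over $k$, and morphisms are over $k$. A \emph{variety} is an integral scheme, and a \emph{modification} is a proper birational morphism of varieties. We will prove the following two theorems from \cite{CR11}.

\begin{introthm}\label{thm1}
Let $S$ be a scheme and let
\[
\xymatrix@=13pt{ & Z\ar[dl]_{\tau_X}\ar[dr]^{\tau_Y} & \\
X\ar[dr]_f & & Y\ar[dl]^g\\
 & S & }
\]
be a commutative diagram in which $X,Y$ are smooth varieties and $\tau_X,\tau_Y$ are modifications. Then
\[
R^if_*\OO_X\cong R^ig_*\OO_Y\quad\text{and}\quad R^if_*\omega_X\cong R^ig_*\omega_Y
\]
as $\OO_S$-modules, for every $i$.
\end{introthm}

\begin{introthm}\label{thm2}
Let $X$ be a \emph{tame quotient}, that is, a normal variety which receives a finite surjective morphism of degree invertible in $k$ from a smooth variety. Then $X$ is Cohen--Macaulay, and every modification $\pi:\tilde X\to X$ with $\tilde X$ smooth satisfies
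\[
R\pi_*\OO_{\tilde X}=\OO_X,\quad R\pi_*\omega_{\tilde X}=\omega_X .
\]
\end{introthm}

In Theorem \ref{thm1} the variety $Z$ may be singular, and $f,g$ need not be proper. We also obtain the common generalization \cite[Theorem 4.3.1]{CR11} of the two theorems, see Theorem \ref{thm-tame}.

The proof in \cite{CR11} constructs an action of Chow correspondences on Hodge cohomology with supports. This method has been extended to reciprocity sheaves \cite{BRS} and to smooth schemes over a Dedekind domain \cite{Am}. A more direct argument, based on fundamental classes in duality theory and their behavior under base change, is given in \cite{CR15}. It applies to projective birational morphisms between arbitrary excellent regular schemes, but the analog of Theorem \ref{thm1} is left there as a question. An approach through Cohen--Macaulay modifications was proposed by Kov\'acs \cite{Ko}. However, by an example of Ma \cite[\S3]{IY}, a normal Cohen--Macaulay modification $W$ of $\A^3_{\mathbb C}$ can have $H^2(W,\OO_W)\neq0$.

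Rather than look for one good modification, we pass to the limit over all of them. Both theorems are formal consequences of the following statement and the well-known fact that tame quotients are Cohen--Macaulay.

\begin{introthm}\label{thm3}
Let $X$ be a smooth variety, or more generally a tame quotient. Every modification $a:W\to X$ is dominated by a modification $a':W'\to X$ such that the pull-back $R^ia_*\OO_W\to R^ia'_*\OO_{W'}$ is zero for all $i>0$.
\end{introthm}

For instance, Theorem \ref{thm3} and the Leray spectral sequence identify $H^i(X,\OO_X)$ with $\varinjlim_W H^i(W,\OO_W)$, and this limit is the same for $X$, $Z$ and $Y$. We do not know of an earlier proof of Theorem \ref{thm3} which avoids resolution of singularities.

Here is the idea for $X$ smooth of dimension $d$. Locally, $X$ is a smooth relative curve over $B=\A^{d-1}$. For a suitable normal modification $B'\to B$, the normalized strict transform $W'$ of $W$ has fibers of dimension at most one over $B'$. Hence $W'\to X\times_BB'$ has no higher direct images beyond the first. The first one vanishes as well, by the classical case of surfaces and a depth argument. All the cohomology of $W'$ therefore comes from $B'$, where it can be killed by induction on $d$. No cycles, residues or fundamental classes occur, and Grothendieck duality is used only to pass from $\OO$ to $\omega$.

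The ingredients have precedents. Fibering in curves, modifying the base and inducting on the dimension is the strategy of de Jong \cite{dJ}. Bhatt \cite{Bh} used it to make coherent cohomology classes divisible by $p$ on proper covers. A similar reduction to one variable appears in van der Put's vanishing theorem for polydiscs \cite{vdP}. The depth argument is close to the proof by Ishii and Yoshida \cite[\S2]{IY} that $R^1a_*\OO_W=0$ for $W$ normal and $X$ regular, a result also due to Lodh \cite{Lo}. In our situation the bound on the fibers takes the place of their analysis of Rees algebras.

In \S1 we recall the standard facts that we use and prove the vanishing for relative curves. In \S2 we prove Theorem \ref{thm3} for smooth varieties and deduce Theorem \ref{thm1}. In \S3 we treat tame quotients, and we close with two questions.

\section{Modifications of relative curves}

\subsection{Modifications}

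\subsubsection{}\label{modifications}
Let $V\to B$ be a dominant morphism of varieties and $B'\to B$ a modification. The \emph{strict transform} of $V$ is the closure in $V\times_BB'$ of the generic fiber over $B'$, with its reduced structure. It is a modification of $V$.

We write $\sM(X)$ for the modifications of a variety $X$, ordered by domination. There is at most one $X$-morphism between two of them, and taking strict transforms shows that $\sM(X)$ is directed. By Chow's lemma, the $W\in\sM(X)$ which are quasi-projective over $k$ are cofinal. If $Z\in\sM(X)$, then $\sM(Z)$ is cofinal in $\sM(X)$.

\subsubsection{}\label{facts}
We will use the following classical facts.
\begin{enumerate}
\item A scheme which is flat over a variety and has integral generic fiber is integral. Its non-empty fibers all have the same dimension \cite[III, Corollary 9.6]{AG}.
\item If $\pi:W\to C$ is proper and $c\in C$, then $(R^i\pi_*\OO_W)_c=0$ for $i>\dim\pi^{-1}(c)$. This follows from the theorem on formal functions.
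\item If $E$ is a closed subset of a noetherian scheme $T$ and $\depth\OO_{T,t}\geq n$ for all $t\in E$, then $H^i_E(T,\OO_T)=0$ for $i<n$ \cite[Exp.~III, Proposition 3.3]{SGA2}.
\item If $A$ is a regular local ring of dimension $\leq2$ and $T\to\Spec A$ is proper and birational, with $T$ integral and normal, then $H^1(T,\OO_T)=0$ \cite[Proposition 1.2]{Li}.
\end{enumerate}
Recall the reason for (4): $T$ is dominated by a scheme $T'$ obtained from $\Spec A$ by finitely many blow-ups of closed points. We have $H^1(T',\OO_{T'})=0$, and $H^1(T,\OO_T)$ injects into this group because $T$ is normal.

The next lemma is the easy case of the flattening theorem of Raynaud and Gruson \cite[I, \S5.2]{RG}. We include the usual proof.

\begin{lemma}\label{flattening}
Let $V\to B$ be a dominant morphism of varieties, with $V$ quasi-projective over $k$. There is a modification $B'\to B$, with $B'$ normal, such that the strict transform of $V$ is flat over $B'$.
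\end{lemma}

\begin{proof}
Choose an immersion $V\hookrightarrow\PP^n_B$ over $B$. We may replace $V$ by its closure. By generic flatness, $V$ defines a morphism from a dense open subset of $B$ to the Hilbert scheme $H$ of subschemes of $\PP^n_k$ with a fixed Hilbert polynomial. Let $B'$ be the normalization of the closure of its graph in $B\times H$. Since $H$ is projective, $B'\to B$ is a modification. The pull-back of the universal family is a closed subscheme of $\PP^n_{B'}$ which is flat over $B'$ and has the same generic fiber as $V$. By \ref{facts}(1) it is the strict transform.
\end{proof}

\subsection{Vanishing for relative curves}

\begin{proposition}\label{curves}
Let $p:C\to B$ be a smooth morphism of varieties of relative dimension one, with $B$ normal. Let $\pi:W\to C$ be a modification such that $W$ is normal and all fibers of $p\circ\pi$ have dimension $\leq1$. Then
\[
R\pi_*\OO_W=\OO_C .
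\]
\end{proposition}

\begin{proof}
The variety $C$ is normal, so $\pi_*\OO_W=\OO_C$. If $w\in W$ has images $c\in C$ and $b\in B$, then our hypothesis on the fibers gives
\begin{equation}\label{trdeg}
\trdeg\big(k(w)/k(c)\big)+\trdeg\big(k(c)/k(b)\big)\leq1 .
\end{equation}
In particular the fibers of $\pi$ have dimension $\leq1$, and $R^i\pi_*\OO_W=0$ for $i\geq2$ by \ref{facts}(2).

Suppose that the coherent sheaf $R^1\pi_*\OO_W$ is non-zero. Let $c$ be the generic point of an irreducible component of its support, and set
\[
b=p(c),\quad A=\OO_{C,c},\quad T=W\times_C\Spec A .
\]
Denote by $E\subset T$ the closed fiber. We obtain a contradiction by showing that the stalk $(R^1\pi_*\OO_W)_c=H^1(T,\OO_T)$ vanishes.

\emph{1st Case: $c$ is not closed in $p^{-1}(b)$.} Then $\trdeg(k(c)/k(b))=1$. Thus $\dim E=0$ by \eqref{trdeg}, and \ref{facts}(2) applies.

\emph{2nd Case: $c$ is closed in $p^{-1}(b)$ and $\dim\OO_{B,b}\leq1$.} The normal ring $\OO_{B,b}$ is then regular. Hence $A$ is regular of dimension $\leq2$, and \ref{facts}(4) applies.

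\emph{3rd Case: $c$ is closed in $p^{-1}(b)$ and $\dim\OO_{B,b}\geq2$.} The local homomorphism $\OO_{B,b}\to A$ is flat, and its closed fiber is a discrete valuation ring. The depth formula and Serre's criterion for normality \cite[Theorems 23.3 and 23.8]{Mat} yield
\[
\dim A\geq\depth A=\depth\OO_{B,b}+1\geq3 .
\]
We claim that both outer terms vanish in the exact sequence
\[
H^1_E(T,\OO_T)\to H^1(T,\OO_T)\to H^1(T\setminus E,\OO_T).
\]
For $w\in E$, the equality $\dim W=\dim C$ and \eqref{trdeg} give
\[
\dim\OO_{T,w}=\dim A-\trdeg\big(k(w)/k(c)\big)\geq2 .
\]
As $T$ is normal, $\depth\OO_{T,w}\geq2$. So the left term vanishes by \ref{facts}(3).

Now let $U=\Spec A\setminus\{c\}$. By the choice of $c$, the sheaf $R^1\pi_*\OO_W$ vanishes on $U$. Therefore
\[
H^1(T\setminus E,\OO_T)=H^1(U,\OO_U)=H^2_{\{c\}}(\Spec A,\OO),
\]
and this is zero by \ref{facts}(3), because $\depth A\geq3$.
\end{proof}

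\section{Birationally acyclic varieties and applications}

\subsection{The limit over all modifications}

\begin{definition}\label{def-acyclic}
We call a variety $X$ \emph{birationally acyclic} if it is normal and satisfies the conclusion of Theorem \ref{thm3}: every modification $a:W\to X$ is dominated by a modification $a':W'\to X$ such that $R^ia_*\OO_W\to R^ia'_*\OO_{W'}$ is zero for all $i>0$.
\end{definition}

For any variety $X$ we set
\[
\Hb^i(X):=\varinjlim_{W\in\sM(X)}H^i(W,\OO_W).
\]

\begin{lemma}\label{local}
Let $X$ be a normal variety, covered by non-empty affine open subsets $U_\lambda$. Then $X$ is birationally acyclic if and only if $\Hb^i(U_\lambda)=0$ for all $\lambda$ and all $i>0$.
\end{lemma}

\begin{proof}
Consider the quasi-coherent sheaves $\sH^i=\varinjlim R^ia_*\OO_W$, where $a:W\to X$ runs through $\sM(X)$. For fixed $W$ the sheaf $\bigoplus_{i>0}R^ia_*\OO_W$ is coherent. If it maps to zero in the limit, then it does so at some stage. Thus $X$ is birationally acyclic if and only if $\sH^i=0$ for all $i>0$.

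It remains to see that $\sH^i(U)=\Hb^i(U)$ for $U=U_\lambda$. We have
\[
\sH^i(U)=\varinjlim_{W\in\sM(X)}H^i(a^{-1}(U),\OO_W),
\]
so it suffices to show that the $a^{-1}(U)$ are cofinal in $\sM(U)$. A quasi-projective $V\in\sM(U)$ is a closed subvariety of some $\PP^n_U$. Its closure in $\PP^n_X$ is a modification of $X$ which restricts to $V$ over $U$.
\end{proof}

\begin{thm}\label{smooth}
Smooth varieties are birationally acyclic.
\end{thm}

\begin{proof}
Let $X$ be a smooth variety. We use induction on $d=\dim X$, the case $d=0$ being trivial. Locally $X$ is \'etale over $\A^d$. By Lemma \ref{local} we may therefore assume that $X$ is affine and that there is a smooth morphism
\[
X\to B:=\A^{d-1}
\]
of relative dimension one. We have to show that every $\alpha\in H^i(W,\OO_W)$, with $i>0$ and $W\in\sM(X)$ quasi-projective, maps to zero in $\Hb^i(X)$.

\emph{1st Step: The class comes from a modification of the base.} By Lemma \ref{flattening} there is a normal modification $B'\to B$ over which the strict transform of $W$ is flat. Let $W'$ be the normalization of this strict transform. The fibers of $W'\to B'$ have dimension $\leq1$, by \ref{facts}(1) and the finiteness of normalization. Set $X'=X\times_BB'$. This is a variety by \ref{facts}(1), and we have a commutative diagram
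\[
\xymatrix@R=16pt{ W'\ar[r]^{\pi}\ar[d] & X'\ar[r]\ar[d] & B'\ar[d]\\
W\ar[r] & X\ar[r] & B. }
\]
The vertical arrows are modifications, hence so is $\pi$. Proposition \ref{curves} gives $R\pi_*\OO_{W'}=\OO_{X'}$. Consequently, the pull-back of $\alpha$ to $W'$ equals $\pi^*\alpha'$ for some $\alpha'\in H^i(X',\OO_{X'})$. The classes $\alpha$ and $\alpha'$ have the same image in $\Hb^i(X)$.

\emph{2nd Step: Induction.} Since $B$ is affine and smooth of dimension $d-1$, there is a modification $B''\to B'$ such that $H^i(B',\OO_{B'})\to H^i(B'',\OO_{B''})$ is zero. As before, $X''=X\times_BB''$ is a modification of $X$. By flat base change, the pull-back $H^i(X',\OO_{X'})\to H^i(X'',\OO_{X''})$ is identified with
\[
H^i(B',\OO_{B'})\otimes_{\OO(B)}\OO(X)\longrightarrow H^i(B'',\OO_{B''})\otimes_{\OO(B)}\OO(X),
\]
which is zero. Thus $\alpha'$ maps to zero in $\Hb^i(X)$.
\end{proof}

\subsection{Main theorem}

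We denote by $D(X)$ the derived category of $\OO_X$-modules, and by $D^b_c(X)$ the subcategory of complexes with bounded coherent cohomology. A \emph{cohomological functor} is a covariant additive functor to abelian groups which takes distinguished triangles to exact sequences.

\begin{lemma}\label{functor}
Let $X$ be birationally acyclic and let $F$ be a cohomological functor on $D^b_c(X)$. Then pull-back induces an isomorphism
\[
F(\OO_X)\xrightarrow{\ \simeq\ }\varinjlim_{(a:W\to X)\in\sM(X)}F(Ra_*\OO_W).
\]
\end{lemma}

\begin{proof}
Set $K_W=Ra_*\OO_W$. We have distinguished triangles
\[
\tau_{\leq j-1}K_W\to\tau_{\leq j}K_W\to (R^ja_*\OO_W)[-j]\xrightarrow{+1},
\]
which are functorial in $W$. For $j>0$ and every integer $n$, Definition \ref{def-acyclic} shows that $\varinjlim_W F\big((R^ja_*\OO_W)[n]\big)=0$. Since direct limits are exact,
\[
\varinjlim_W F(\tau_{\leq j-1}K_W)\xrightarrow{\ \simeq\ }\varinjlim_W F(\tau_{\leq j}K_W)\quad\text{for all }j>0 .
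\]
Finally, $\tau_{\leq0}K_W=\OO_X$ because $X$ is normal, and $\tau_{\leq\dim X}K_W=K_W$.
\end{proof}

\subsubsection{}\label{duality}
For a scheme $V$ with structure map $\sigma:V\to\Spec k$, let $\omega^\bullet_V=\sigma^!k$ be the dualizing complex and set $D_V=R\mathcal{H}om(-,\omega^\bullet_V)$. If $V$ is a Cohen--Macaulay variety of dimension $d$, then $\omega^\bullet_V=\omega_V[d]$ with $\omega_V$ the dualizing sheaf. If $V$ is smooth, then $\omega_V=\Omega^d_V$.

Grothendieck duality (\cite[VII, \S3]{RD}, \cite[\S3.4]{Co}) attaches to a proper morphism $a:W\to V$ a trace $\Tr_a:Ra_*\omega^\bullet_W\to\omega^\bullet_V$. The trace is compatible with composition and induces an isomorphism of functors $Ra_*D_W\cong D_VRa_*$ on $D^b_c(W)$. In particular, $D_X$ transforms the direct system $(Ra_*\OO_W)_{W\in\sM(X)}$, formed with the pull-back maps, into the inverse system $(Ra_*\omega^\bullet_W)_{W\in\sM(X)}$, formed with the traces.

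\begin{thm}\label{main}
Let $f:X\to S$ and $g:Y\to S$ be morphisms, with $X$ and $Y$ birationally acyclic varieties. Let $\tau_X:Z\to X$ and $\tau_Y:Z\to Y$ be modifications with $f\circ\tau_X=g\circ\tau_Y$. Then there are isomorphisms in $D(S)$
\[
Rf_*\OO_X\cong Rg_*\OO_Y,\quad Rf_*\omega^\bullet_X\cong Rg_*\omega^\bullet_Y .
\]
They depend on $Z$ only through the induced isomorphism $k(X)\cong k(Y)$.
\end{thm}

\begin{proof}
For $W\in\sM(Z)$ let $s_W:W\to S$ be the structure map. It is the same whether we pass through $X$ or through $Y$. Given $M\in D(S)$, we apply Lemma \ref{functor} to the two cohomological functors
\[
\Hom_{D(S)}(M,Rf_*(-))\quad\text{and}\quad\Hom_{D(S)}(Rf_*D_X(-),M),
\]
and to their analogs for $Y$. Since $\sM(Z)$ is cofinal in both $\sM(X)$ and $\sM(Y)$, we obtain, using \ref{duality} for the second line,
\begin{gather*}
\Hom(M,Rf_*\OO_X)\xrightarrow{\simeq}\varinjlim_{W\in\sM(Z)}\Hom(M,Rs_{W*}\OO_W)\xleftarrow{\simeq}\Hom(M,Rg_*\OO_Y),\\
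\Hom(Rf_*\omega^\bullet_X,M)\xrightarrow{\simeq}\varinjlim_{W\in\sM(Z)}\Hom(Rs_{W*}\omega^\bullet_W,M)\xleftarrow{\simeq}\Hom(Rg_*\omega^\bullet_Y,M).
\end{gather*}
These bijections are natural in $M$, so the Yoneda lemma provides the isomorphisms.

The image $Z_0$ of $Z$ in $X\times_SY$ is the closure of the graph of the birational map from $X$ to $Y$. It is thus determined by the isomorphism $k(X)\cong k(Y)$. As $\sM(Z)$ is cofinal in $\sM(Z_0)$, replacing $Z$ by $Z_0$ does not change the bijections above.
\end{proof}

\begin{corollary}\label{morphism}
Let $\pi:X\to Y$ be a modification between birationally acyclic varieties. Then $\pi^*:\OO_Y\to R\pi_*\OO_X$ and $\Tr_\pi:R\pi_*\omega^\bullet_X\to\omega^\bullet_Y$ are isomorphisms.
\end{corollary}

\begin{proof}
Theorem \ref{main} with $S=Y$ and $Z=X$ shows that $R^i\pi_*\OO_X=0$ for $i>0$. Since $Y$ is normal, $\pi^*$ is an isomorphism. So is its dual $\Tr_\pi$.
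\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{smooth} we may apply Theorem \ref{main}. We have $\omega^\bullet_X=\omega_X[d]$ and $\omega^\bullet_Y=\omega_Y[d]$ with $d=\dim X=\dim Y$. It remains to take cohomology sheaves.
\end{proof}

\section{Extension to tame quotients}

\subsection{Tame quotients}

We descend from a smooth cover by the usual splitting with the trace (compare \cite[Propositions 5.7 and 5.13]{KM}).

\begin{proposition}\label{tame}
A tame quotient is birationally acyclic and Cohen--Macaulay.
\end{proposition}

\begin{proof}
Let $f:Y\to X$ be a finite surjective morphism from a smooth variety to a normal variety, whose degree $n$ is invertible in $k$. By Lemma \ref{local} we may assume that $X$, and hence $Y$, is affine.

Let $W\in\sM(X)$ and $\alpha\in H^i(W,\OO_W)$ with $i>0$. The strict transform of $Y$ along $W\to X$ is a modification of $Y$. By Theorem \ref{smooth} and Chow's lemma, it is dominated by a quasi-projective $V\in\sM(Y)$ on which the pull-back of $\alpha$ vanishes. The morphism $V\to W$ is proper and generically finite of degree $n$. Lemma \ref{flattening} gives a commutative square
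\[
\xymatrix@=16pt{ V'\ar[r]\ar[d]_q & V\ar[d]\\ W'\ar[r] & W }
\]
in which the horizontal arrows are modifications and $q$ is proper and flat. By \ref{facts}(1) the fibers of $q$ are finite, so $q$ is finite locally free of rank $n$. The trace divided by $n$ splits $\OO_{W'}\to q_*\OO_{V'}$. Therefore
\[
q^*:H^i(W',\OO_{W'})\to H^i(V',\OO_{V'})
\]
is injective. Since $\alpha$ vanishes on $V'$, it vanishes on $W'$. Thus $\Hb^i(X)=0$ for all $i>0$, and $X$ is birationally acyclic.

Because $X$ is normal, the trace of $k(Y)/k(X)$ maps $f_*\OO_Y$ to $\OO_X$. So $\OO_X$ is a direct summand of $f_*\OO_Y$. For $x\in X$, the local cohomology group $H^j_{\mathfrak m_x}(\OO_{X,x})$ is then a direct summand of $\bigoplus_{f(y)=x}H^j_{\mathfrak m_y}(\OO_{Y,y})$. The latter vanishes for $j<\dim\OO_{X,x}$, since each $\OO_{Y,y}$ is regular of dimension $\dim\OO_{X,x}$. Hence $X$ is Cohen--Macaulay.
\end{proof}

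This completes the proof of Theorem \ref{thm3}.

\subsection{Main theorem for tame quotients}

\begin{thm}\label{thm-tame}
Theorem \ref{thm1} remains true if $X$ and $Y$ are only assumed to be tame quotients, with $\omega_X$ and $\omega_Y$ their dualizing sheaves. The isomorphisms depend on $Z$ only through the induced isomorphism $k(X)\cong k(Y)$.
\end{thm}

\begin{proof}
By Proposition \ref{tame}, both varieties are birationally acyclic, and their dualizing complexes are $\omega_X[d]$ and $\omega_Y[d]$ with $d=\dim X=\dim Y$. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{tame}, $X$ is Cohen--Macaulay and birationally acyclic. By Theorem \ref{smooth}, $\tilde X$ is birationally acyclic as well. The two identities follow from Corollary \ref{morphism}.
\end{proof}

\subsection{Open questions}

\subsubsection{}
Does Theorem \ref{thm3} hold for every integral excellent regular scheme of mixed characteristic? The proof of Theorem \ref{smooth} starts from a smooth fibration in curves, which need not exist in that generality.

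\subsubsection{}
Which singular varieties in positive characteristic, besides tame quotients, are birationally acyclic?

\begin{thebibliography}{SGA2}

\bibitem[AG]{AG} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Math. 52, Springer, 1977.

\bibitem[Am]{Am} G. Amazeen, \emph{Higher direct images of the structure sheaf over a Dedekind domain}, arXiv:2602.13881.

\bibitem[Bh]{Bh} B. Bhatt, \emph{$p$-divisibility for coherent cohomology}, Forum Math. Sigma 3 (2015); arXiv:1204.5831.

\bibitem[BRS]{BRS} F. Binda, K. R\"ulling and S. Saito, \emph{On the cohomology of reciprocity sheaves}, Forum Math. Sigma 10 (2022); arXiv:2010.03301.

\bibitem[Co]{Co} B. Conrad, \emph{Grothendieck duality and base change}, Lecture Notes in Math. 1750, Springer, 2000.

\bibitem[CR11]{CR11} A. Chatzistamatiou and K. R\"ulling, \emph{Higher direct images of the structure sheaf in positive characteristic}, Algebra Number Theory 5 (2011), 693--775.

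\bibitem[CR15]{CR15} A. Chatzistamatiou and K. R\"ulling, \emph{Vanishing of the higher direct images of the structure sheaf}, Compos. Math. 151 (2015), 2131--2144.

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.

\bibitem[Hi]{Hi} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964), 109--326.

\bibitem[IY]{IY} S. Ishii and K. Yoshida, \emph{On vanishing of higher direct images of the structure sheaf}, arXiv:2410.15282.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Ko]{Ko} S. Kov\'acs, \emph{Rational singularities}, arXiv:1703.02269.

\bibitem[Li]{Li} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969), 195--279.

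\bibitem[Lo]{Lo} R. Lodh, \emph{Birational invariance of $H^1(\OO)$}; cited after \cite[\S1]{IY}.

\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem[RD]{RD} R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[RG]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[vdP]{vdP} M. van der Put, \emph{Cohomology on affinoid spaces}, Compos. Math. 45 (1982), 165--198.

\end{thebibliography}

\end{document}
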